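\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{theorem}\theorembodyfont{\upshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\proof{\smallskip\noindent{\bf Proof.\ }}
\def\qed{\hfill$\Box$\par\medskip}
\def\V{\bar V}
\def\eps{\varepsilon}

\begin{document}

\title{The complete fundamental diagram of a deterministic\\ traffic flow with fast particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}. We consider Blank's deterministic model of particles moving on the integer lattice with acceleration $a$ and maximal velocity $v$. Its fundamental diagram was known for $v=1$, under a regularity assumption in the hysteresis region. We find the diagram for all $a>0$ and all integers $v\ge1$, with no such assumption. If a configuration has density $\rho$ and its time average velocity exists, then this velocity equals $\min\{v,\ \kappa+(1/\rho-1-\kappa)/\lceil1/a\rceil\}$, where $\kappa$ is the shortest step that some particle makes infinitely often. Every value allowed by this formula occurs, so for $a<1$ there are exactly $v+1$ branches. We give a necessary and sufficient condition for the velocity to exist and show that it holds almost surely for every translation invariant initial distribution. Bernoulli initial data select the lowest branch.

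\bigskip\noindent{\bf Keywords}: traffic flow, cellular automaton, fundamental diagram, hysteresis.

\bigskip\noindent{\bf AMS Subject Classification}: Primary 37A60; Secondary 37B15, 60K35.

\section{Introduction}

A traffic flow model prescribes how particles that move along a line without overtaking adjust their velocities to the situation ahead. The set of pairs (density, long-time velocity) that the model can produce is its {\em fundamental diagram}. For the simplest cellular automata this set is the graph of a function. If particles are slow to regain speed, several regimes may coexist at one density, and the problem is to find all of them. We solve this problem for the generalization of the deterministic Nagel--Schreckenberg model \cite{NS} introduced by Blank \cite{Bl05}.

Fix an acceleration $a>0$ and an integer maximal velocity $v\ge1$. Particles occupy distinct sites of $\mathbb Z$ and are numbered from left to right by consecutive integers. At time $t$ the particle $i$ has a position $p_i(t)$, a velocity $u_i(t)\in[0,v]$, a {\em step} $m_i(t):=\lfloor u_i(t)\rfloor$ and a {\em gap} $d_i(t):=p_{i+1}(t)-p_i(t)-1$. (A rightmost particle has an infinite gap.) A configuration is {\em admissible} if $m_i\le d_i$ for all $i$, and $X$ denotes the space of admissible configurations. All particles are updated simultaneously:
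\begin{equation}\label{e:dyn}
 p_i(t+1)=p_i(t)+m_i(t),\qquad u_i(t+1)=\min\{u_i(t)+a,\ d_i(t+1),\ v\}.
\end{equation}
The {\em density} $\rho$ of $x\in X$ is the limiting fraction of occupied sites in $[1,n]$. The upper and lower limits of $p_i(t)/t$ do not depend on $i$ (Lemma~\ref{l:basic}). We denote them by $\V_\pm(x)$, and by $\V(x)$ when they coincide. Put
$$ w:=\lceil1/a\rceil,\qquad g:=\frac1\rho-1,\qquad \gamma_1:=\frac1{1+wv},$$
so that $g$ is the mean gap.

The main theorem of \cite{Bl05} concerns $v=1$. For a configuration having a density it gives $\V=1$ if $\rho<\gamma_1$ and $\V=g/w$ if $\rho>1/2$. Between these values either $\V=1$, or the configuration is ``ultimately jammed'' and $\V_\pm$ differ from $g/w$ by at most $g\,{\rm Reg}(x)$, where ${\rm Reg}$ is a functional measuring irregularity. For $v>1$ Blank pointed out that moving jams create further branches, and he left this case open.

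To describe the answer, define
\begin{equation}\label{e:Vk}
 V_k:=k+\frac{g-k}{w},\qquad \kappa(x):=\min_i\,\liminf_{t\to\infty}m_i(t).
\end{equation}
Our main result, Theorem~\ref{t:FD}, says that $\V(x)=\min\{v,V_{\kappa(x)}\}$ whenever the density and the velocity exist, and that the fundamental diagram is exactly
\begin{equation}\label{e:FD}
 {\rm FD}_{a,v}(\rho)=\bigl\{\min\{v,V_k\}:\ k\in\mathbb Z,\ 0\le k\le\min\{v,g\}\bigr\},
\end{equation}
see Fig.~\ref{f:FD}. No regularity is assumed. The theorem also identifies the only obstruction to the existence of $\V(x)$, namely runs at maximal velocity whose duration is comparable to the elapsed time. In \cite{Bl05} irregular configurations were expected to be negligible for translation invariant measures. Accordingly, we prove that $\V(x)$ exists almost surely for every such measure (Theorem~\ref{t:erg}). Apart from the shape of the diagram, these statements are new for $v=1$ as well.

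\begin{figure}[ht]
\begin{center}\setlength{\unitlength}{1pt}
\begin{picture}(260,130)
\put(20,15){\vector(1,0){225}}\put(20,15){\vector(0,1){110}}
\put(248,12){$g$}\put(6,118){$\V$}
\put(10,42){1}\put(10,72){2}\put(10,102){3}
\put(48,3){1}\put(78,3){2}\put(108,3){3}\put(138,3){4}\put(168,3){5}\put(198,3){6}
\thicklines
\put(20,15){\line(2,1){180}}\put(50,45){\line(2,1){120}}
\put(80,75){\line(2,1){60}}\put(110,105){\line(1,0){125}}
\put(20,15){\circle*{3}}\put(50,45){\circle*{3}}\put(80,75){\circle*{3}}\put(110,105){\circle*{3}}
\put(90,40){$V_0$}\put(54,58){$V_1$}\put(80,86){$V_2$}
\end{picture}
\end{center}
\caption{The fundamental diagram for $v=3$, $w=2$ as a function of the mean gap.\label{f:FD}}
\end{figure}

Let us compare this with earlier work. For $a\ge1$ all branches merge into the classical law $\V=\min\{v,g\}$ (see \cite{NH}, and \cite{Bl03} for a proof when $a\ge v$). For $a<1<v$ the closest result we know is in \cite[Section~4]{Bl06}, which asserts free flow below the density $(1+\lceil v/a\rceil)^{-1}$ and does not compute the velocity above it. That threshold equals $\gamma_1$ when $1/a$ is an integer. It can be larger than $\gamma_1$, for instance if $v=2$ and $a=2/3$, and Theorem~\ref{t:FD} shows that it must then be replaced by $\gamma_1$. Diagrams with many branches were seen in simulations of other automata in \cite{NFS,OU}. In particular, the lines $V_k$ themselves were observed by Oguma and Ujino \cite{OU} in a slow-to-start optimal velocity automaton with monitoring period $w-1$, and Ujino and Yajima \cite{UY} constructed periodic solutions of that automaton lying on them. The main point here is the converse for the model (\ref{e:dyn}): no configuration produces any other velocity.

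Our method is to follow each slowdown backward in time to its cause. The resulting paths are a discrete analogue of backward characteristics for conservation laws \cite{Da}. We also use the fact that a particle leaving a jam copies the trajectory of its leader with a delay, which is the principle of Newell's car-following theory \cite{Ne}. In our model this holds only in certain situations, and Theorem~\ref{t:screen} isolates the one we need.

Section~\ref{s:jams} describes how jams propagate. The fundamental diagram is derived in Section~\ref{s:FD}, and Section~\ref{s:random} treats random initial configurations.

\section{Propagation of traffic jams}\label{s:jams}

We use the coordinates $H_i(t):=p_i(t)-i$. Then $d_i=H_{i+1}-H_i$, and a configuration has density $\rho>0$ if and only if $H_n(0)=gn+o(n)$ as $n\to+\infty$. To a {\em point} $(i,t)$ we attach its {\em level} $m_i(t)$ and the coordinate $Y(i,t):=H_i(t+1)$ reached by this step. The constants $C$ and $O(1)$ depend only on $a,v,g$. By admissibility,
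\begin{equation}\label{e:gap}
 d_i(t+1)=d_i(t)-m_i(t)+m_{i+1}(t)\ge m_{i+1}(t).
\end{equation}

The particle $i$ is {\em blocked} at time $t\ge1$ if $u_i(t)=d_i(t)$. In this case
\begin{equation}\label{e:block}
 Y(i,t)=Y(i+1,t-1),\qquad m_i(t)\ge m_{i+1}(t-1),\qquad d_i(t+1)=m_{i+1}(t).
\end{equation}
Otherwise $u_i(t)=\min\{u_i(t-1)+a,v\}$, and hence $m_i(t)\ge m_i(t-1)$.

The {\em trail} of a point is the backward path which goes from $(i,t)$ to $(i+1,t-1)$ if $i$ is blocked at time $t$ (a {\em jump}), and to $(i,t-1)$ otherwise. It ends at a point $(n,0)$, and we call $n$ the {\em origin}. Neither the level nor $Y$ increases along a trail, so the level changes at most $v$ times. Consider a piece of a trail of constant level $k$ that has duration $L$ and contains $R$ jumps. Along it $Y$ drops by $k(L-R)$. If $k<v$, it cannot contain $w$ consecutive moves without a jump, because $wa\ge1$. Thus
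\begin{equation}\label{e:LR}
 L\le wR+w-1\qquad\mbox{if }k<v.
\end{equation}
In particular, the trail of a point of level less than $v$ makes $R$ jumps within $wR+C$ moves, unless it ends earlier.

\begin{lemma}\label{l:basic}
The quantities $\V_\pm(x)$ are the same for all particles, and $\liminf_t m_i(t)$ does not increase with $i$. If $x$ has density $\rho>0$, then $\kappa\le\V_-\le\V_+\le\min\{v,g\}$.
\end{lemma}
\proof The gap of a blocked particle is at most $v$. Between two blockings a particle makes at most $\lceil v/a\rceil$ steps shorter than $v$, and only such steps can enlarge its gap. So each finite gap stays bounded in time, which gives the first claim. The second follows because the trail of a point $(i,t)$ of level less than $v$ reaches the particle $i+1$ within $C$ moves if $t$ is large. Finally, $H_i(t+1)\le H_{i+1}(t)$ implies $H_0(t)\le H_t(0)$, whence $\V_+\le g$. The remaining inequalities are clear. \qed

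For a real $g\ge0$ put $\lambda_k:=\min\{g,v,V_k\}$. This sequence does not decrease in $k$.

\begin{lemma}\label{l:trail}
Let a piece of a trail lead from $(i,t)$ to $(i',t')$, and let all its levels be at least $j$. Then, for any $g\ge0$,
$$ Y(i,t)-gi\ \ge\ Y(i',t')-gi'+\lambda_j\,(t-t')-C .$$
\end{lemma}
\proof On a piece of constant level $k$ the quantity $Y-gi$ drops by $k(L-R)+gR$, which is affine in $R$. Its values at $R=0$, $R=L/w$ and $R=L$ are $kL$, $V_kL$ and $gL$. By (\ref{e:LR}), $L/w-1\le R\le L$ if $k<v$, while $0\le R\le L$ if $k=v$. In both cases the drop is at least $\lambda_kL-C$. It remains to sum over at most $v+1$ such pieces. \qed

The next three statements concern the case $w\ge2$, that is, $a<1$. Call $(i,t)$ an {\em exit} if $m_i(t+1)>m_i(t)$. The {\em parent} of an exit is the point at which the first jump of its trail lands, and the later jumps land at its further {\em ancestors}. The {\em label} of a point is $\ell(i,t):=t+wi$.

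\begin{lemma}\label{l:exit}
Let $w\ge2$. The parent of an exit $(i,t)$ is an exit. If the two have the same level, then the parent is $(i+1,t-w)$. Moreover, let $n$ be the origin of $(i,t)$, and let $k_0\ge k_1\ge\dots\ge k_{n-i}$ be the levels of this exit and of its ancestors. Then all these points have labels $wn+O(1)$, and for $0\le j\le v$
\begin{equation}\label{e:exit}
 Y(i,t)-gi-V_jt=H_n(0)-gn+(w-1)\sum_{r=0}^{n-i-1}(k_r-j)+O(1).
\end{equation}
\end{lemma}
\proof Let $(i+1,s-1)$ be the parent, so that $s\le t$ is the last blocking of $i$ up to time $t$. Since $u_i(s)$ is an integer and $a<1$, the point $(i,s)$ is not an exit. Hence $s<t$, and $i$ is not blocked at time $s+1$. By (\ref{e:block}),
$$m_{i+1}(s)=d_i(s+1)>u_i(s+1)\ge u_i(s)\ge m_{i+1}(s-1),$$
so the parent is an exit. If both levels equal $k$, then $u_i(s)=k$ and $(t-s)a<1\le(t-s+1)a$, which means $t-s+1=w$. In this case the two labels agree and the values of $Y$ differ by $(w-1)k$.

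The level changes at most $v$ times. Each change, and also the part of the trail after its last jump, takes time $O(1)$, since a particle that is not blocked attains the velocity $v$ within $\lceil v/a\rceil$ steps. Therefore $t=w(n-i)+O(1)$ and $Y(i,t)=H_n(0)+(w-1)\sum k_r+O(1)$. The identity $wV_j=g+(w-1)j$ now gives (\ref{e:exit}). \qed

The substitution
\begin{equation}\label{e:gal}
 p_i(t)\to p_i(t)-j(t+i),\qquad u_i\to u_i-j,\qquad d_i\to d_i-j,\qquad v\to v-j
\end{equation}
preserves the equations (\ref{e:dyn}), as well as blockings, trails and exits. Thus in a region where all levels are at least $j$ we may argue as if $j=0$. The function $Y$ is then replaced by
$$Z_j(i,t):=Y(i,t)-j(t+i).$$
In such a region $Z_j$ is nondecreasing in $t$ and, by (\ref{e:gap}), in $i$. It does not increase along trails, and it is constant along trails of level $j$. By (\ref{e:LR}) and Lemma~\ref{l:exit}, the ancestors of an exit $(i,t)$ of level $j$ are the points $(i+r,t-wr)$, all of level $j$, for as long as the trail stays in the region.

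\begin{lemma}\label{l:inherit}
Let $w\ge2$, let $(i+1,t)$ be an exit of level $j$, and let the particles $i$ and $i+1$ have levels at least $j$ from time $t$ on. If $d_i(t+1)=j$, then $(i,t+w)$ is an exit of level $j$ with the parent $(i+1,t)$. Otherwise $d_i(t+1)>j$, and $m_i(s)>j$ for some $s\in[t+1,t+w]$.
\end{lemma}
\proof Take $j=0$. A positive gap stays positive until the particle moves, and meanwhile the velocity gains $a$ at each step until it reaches~1. If $d_i(t+1)=0$, then $u_i(t+1)=0$ and $d_i(t+2)\ge1$, so the first move is made at time $t+w+1$. If $d_i(t+1)\ge1$, a move is made by time $t+w$. \qed

The following result says that a jam which has existed for a long time leaves behind it a long stretch on which particles brake only for jams of the same level.

\begin{theorem}\label{t:screen}
Let $w\ge2$, and let $(i,t)$ be an exit of level $j$ with $t\ge w(R+1)$. Assume that all points $(i',t')$ with $i\le i'\le i+R+1$ and $t'\ge t-w(R+1)$ have levels at least $j$. If the particle $i$ is blocked at a time $s\in(t,t+R/v]$, then $m_i(s)=j$ or $m_i(s+1)=j$.
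\end{theorem}
\proof Take $j=0$. The exits $(i+r,t-wr)$, $0\le r\le R+1$, have a common value $h$ of $Y$. Call a blocking at time $s$ {\em soft} if the steps of the particle at times $s$ and $s+1$ are both positive. The {\em target} of a blocking is the coordinate of the particle at time $s+1$. For $r\le R$ let $b_r$ be the target of the first soft blocking of the particle $i+r$ after time $t-wr$, with $b_r=\infty$ if there is none. Clearly $b_R\ge h+1$. We shall show that
\begin{equation}\label{e:br}
 b_r\ge b_{r+1}+1\qquad(0\le r<R).
\end{equation}
Then $b_0>h+R$. A blocking of $i$ at a time $s\le t+R/v$ has a target at most $h+R$, so it is not soft, as claimed.

Call $i+r+1$ the leader and $i+r$ the follower, and write $H,m,u$ for the variables of the leader. The two particles start in the following situation.
\begin{itemize}
\item[$(*)$] They depart from the same coordinate, the leader at a time $T$ and the follower at time $T+w$. For each of them the last blocking before the departure took place $w$ steps earlier, with velocity zero.
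\end{itemize}
Until they are blocked again, their velocities at times $T+q'$ and $T+w+q'$, respectively, equal $f(q'):=\min\{v,(w+q')a\}$. Let $T+q$, with $0\le q\le\infty$, be the first blocking of the leader at or after time $T$. A particle that is not blocked has a positive gap at the next moment, so the steps of the leader at times $T,\dots,T+q$ are positive.

If the follower has not been blocked in $[T+w,T+w+q')$, where $q'\le q$, then at time $T+w+q'$ it has the coordinate $H(T+q')$ and the gap
\begin{equation}\label{e:sum}
 m(T+q')+\dots+m(T+q'+w-1).
\end{equation}
For $q'<q$ this sum is at least $\lfloor f(q')\rfloor+1>f(q')$, because $w\ge2$. By induction the follower is not blocked in $[T+w,T+w+q)$. If $q=\infty$ we are done. Otherwise there are two cases.

Suppose that the blocking at time $T+q$ is soft, so that $b_{r+1}=H(T+q+1)$. Every blocking of the follower at a time $s\ge T+w+q$ has the target $H(s)\ge H(T+q+2)>b_{r+1}$. This gives (\ref{e:br}).

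Suppose instead that $m(T+q+1)=0$. Then the leader is blocked at time $T+q+1$ with velocity zero, and it keeps the coordinate $h':=H(T+q+1)$ at least up to time $T+q+1+w$. For $q'=q$ the gap (\ref{e:sum}) equals $m(T+q)=u(T+q)\le f(q)$. So the follower is blocked at time $T+w+q$, moves to $h'$, and has gap zero at the next moment. Neither particle has had a soft blocking so far. Either both stay at $h'$ forever, and $b_r=\infty$, or by Lemma~\ref{l:inherit} they leave $h'$ in the situation $(*)$. Repeating the argument proves (\ref{e:br}). \qed

We finish the section with a sufficient condition for a jam to live forever. It plays the role of an infinite basin of attraction in \cite{Bl05}; compare also the queueing argument of \cite{CFP}. Here $w\ge1$ is arbitrary.

\begin{lemma}\label{l:barrier}
There is a constant $M_0=M_0(a,v)$ with the following property. Let $m_n(0)=0$, and let every $n'$ with $H_{n'}(0)<H_n(0)$ satisfy
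\begin{equation}\label{e:barrier}
 H_n(0)-H_{n'}(0)\le wv(n-n')-M_0 .
\end{equation}
Then $H_i(1+w(n-i))=H_n(0)$ for all $i\le n$, and each of these particles makes a zero step at this coordinate.
\end{lemma}
We call such a particle $n$ a {\em barrier}.

\proof Put $h:=H_n(0)$. The claim holds for $i=n$. Assume that $H_{i+1}(T)=h$, where $T:=1+w(n-i-1)$. If $H_i(T)<h$, then the origin $n'$ of $(i,T-1)$ has $H_{n'}(0)<h$. Lemma~\ref{l:trail} with $g=wv$ and $j=0$ yields
$$H_i(T)\ge H_{n'}(0)+wv(n-n')-wv-C ,$$
and the right-hand side is at least $h$ if $M_0\ge wv+C$. This contradiction shows that $d_i(T)=0$. Hence $u_i(T)=0$ and $H_i(T+w)=h$. \qed

\section{Branches of the fundamental diagram}\label{s:FD}

The lowest level that survives far ahead of a particle controls its velocity from below. For $\theta>0$ set
$$k(\theta):=\liminf_{t\to\infty}\ \min_{0\le i\le\theta t}m_i(t).$$
This function is integer valued and nonincreasing.

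\begin{lemma}\label{l:lower}
Let $H_n(0)\ge gn-o(n)$ as $n\to+\infty$, and let $k(\theta)\ge j$ for all $\theta$. Then $\V_-\ge\lambda_j$. In particular, any configuration with upper density $\rho_+$ satisfies $\V_-\ge\min\{v,(1/\rho_+-1)/w\}$.
\end{lemma}
\proof Fix $\delta>0$. The trail of $(0,t)$ involves only the particles $0,\dots,t$, so for large $t$ its levels at times at least $\delta t$ are at least $j$. Apply Lemma~\ref{l:trail} to this part of the trail, and with $j=0$ to the rest. We obtain $Y(0,t)\ge H_n(0)-gn+\lambda_j(1-\delta)t-C$, where $0\le n\le t$ is the origin. This proves the first claim. For the second take $j=0$ and any finite $g\le1/\rho_+-1$. \qed

In particular $\V=v$ at density zero. From now on $x$ has a density $\rho>0$.

\begin{lemma}\label{l:high}
If $\rho>1/2$, then $\V(x)=g/w$.
\end{lemma}
\proof Here $g<1$. After one step of the dynamics we may assume that $u_i(0)\le d_i(0)$ for all $i$. Given $n$, we define times $s_n,\dots,s_0$, starting from $s_n:=0$, and write $h_i:=H_i(s_i)$. If $d_i(s_{i+1})=0$, put $s_i:=s_{i+1}+w$; then $h_i=h_{i+1}$. Otherwise let $s_i$ be the smallest time in $[0,s_{i+1}]$ such that all steps of the particle $i$ in $[s_i,s_{i+1})$ are positive; then $0\le s_{i+1}-s_i\le h_{i+1}-h_i-1$. In both cases
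$$0\le s_{i+1}+w-s_i\le w(h_{i+1}-h_i).$$
Summation gives
$$0\le wn-s_0\le w\bigl(H_n(0)-H_0(s_0)\bigr).$$
By Lemma~\ref{l:lower}, $H_0(s_0)\ge gs_0/w-o(n)$. Hence $wn-s_0\le g(wn-s_0)+o(n)$, and so $s_0=wn-o(n)$. Since $H_0(s_0)\le H_n(0)$, we get $H_0(wn)\le gn+o(n)$, that is, $\V_+\le g/w$. The opposite bound is Lemma~\ref{l:lower}. \qed

Call a set of times {\em frequent} if, for each $\eps>0$, it meets $[t,(1+\eps)t]$ for all large $t$. We say that $x$ is {\em persistently jammed} if, for some particle, the times of its steps shorter than $v$ form a frequent set. Equivalently, the runs of this particle at maximal velocity have sublinear durations. No assumption is made on the levels of its jams or on their positions.

\begin{lemma}\label{l:dich}
Let $w\ge2$, $0<\theta<\theta'$ and $j\le k(\theta')$, $j<v$. There is $\eps_0>0$ such that the following holds for each $\eps\in(0,\eps_0]$ and all large $t$. If $0\le i\le\theta t$ and $m_i(t)=j$, then the particle $i$ either has level $j$ at some time in $[(1+\eps)t,(1+4\eps)t]$, or has level $v$ throughout $[(1+2\eps)t,(1+3\eps)t]$.
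\end{lemma}
\proof Choose $\eta>0$ with $\theta+\eta<\theta'(1-w\eta)$, and put $\eps_0:=\eta/(5v)$ and $R:=\lfloor\eta t\rfloor$. Suppose that the first alternative fails. Let $t'\in[t,(1+\eps)t)$ be the last time before $(1+\eps)t$ at which the particle has level $j$. Then $(i,t')$ is an exit. By the choice of $\eta$, Theorem~\ref{t:screen} applies to it when $t$ is large. Therefore the particle is not blocked in $(t',(1+4\eps)t-1]$, and it attains the velocity $v$ within $\lceil v/a\rceil$ steps after $t'$. \qed

The next lemma is the heart of the proof. It rules out a flow in which jams of a low level keep arising far ahead and turn into jams of a higher level before they reach the particle. Such a flow could have a velocity between two branches.

\begin{lemma}\label{l:pers}
Let $w\ge2$ and let $x$ be persistently jammed. Then $\V(x)=\min\{v,V_\kappa\}$, and some particle has level $\kappa$ on a frequent set of times.
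\end{lemma}
\proof Let $j_0<v$ be the smallest integer such that some particle has levels at most $j_0$ on a frequent set of times. Give this particle the number 0. We claim that
\begin{equation}\label{e:claim}
 k(\theta)\ge j_0\qquad\mbox{for all }\theta>0 .
\end{equation}
Assume the contrary, and let $\theta_*:=\inf\{\theta>0:k(\theta)<j_0\}$. The function $k$ has a constant value $j<j_0$ on some interval $(\theta_*,\theta']$. Fix $\theta\in(\theta_*,\theta')$, and take $\eps\le\eps_0$ as in Lemma~\ref{l:dich}. Let $t_1$ and $t_2$ be the first and the last integers in $[(1+2\eps)t,(1+3\eps)t]$.

{\em Case 1: $\theta_*=0$.} Let $0\le i\le\theta''t$, where $\theta'':=\min\{\theta,\eps/(4w)\}$. For large $t$ the particle 0 has a level less than $v$ at some time in the second half of $[t_1,t_2]$. The trail of this point reaches the particle $i$ within $wi+C$ moves, hence at a time in $[t_1,t_2]$. So the second alternative of Lemma~\ref{l:dich} is impossible. Consequently, if $m_i(t)=j$, then $i$ has level $j$ again in $[(1+\eps)t,(1+4\eps)t]$, and this step can be iterated.

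Since $k(\theta'')=j$, using $\eps=\eps_0$ we find a fixed particle that has level $j$ infinitely often. For any smaller $\eps$ we can restart the iteration from a sufficiently late time of level $j$ of this particle. Thus these times are frequent, contrary to the minimality of $j_0$.

{\em Case 2: $\theta_*>0$.} Put $\theta'':=\min\{\theta,(1+\eps/2)\theta_*\}$. There are points $(i,t)$ of level $j$ with $0\le i\le\theta''t$ and $t$ arbitrarily large. Since $\theta''/(1+\eps)<\theta_*$, for large $t$ the particles $0,\dots,i$ have levels at least $j_0$ at all times from $(1+\eps)t$ on. So the first alternative of Lemma~\ref{l:dich} fails, and the particle $i$ has level $v$ throughout $[t_1,t_2]$. Write $Z:=Z_{j_0}$. Then
$$Z(i,t_2)-Z(i,t_1)\ge t_2-t_1 .$$

Take any $s\ge t_1$ with $m_0(s)=j_0$, and follow the trail of $(0,s)$ until it meets the particle $i$ or the time $t_1$. On this part the level is $j_0$ and $Z$ is constant. If the trail meets the particle $i$, it must do so after time $t_2$, and then $Z(0,s)\ge Z(i,t_2)$. If it does not, then $Z(0,s)\le Z(i,t_1)$ by the monotonicity of $Z$ in the particle number. The latter happens for $s\le t_2$, and the former for $s>t_1+wi+C$.

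The times at which the particle 0 has level $j_0$ are frequent, so one of them lies in $[t_1,t_2]$. Hence there are two consecutive such times $s<s'$ with $t_1\le s\le t_1+wi+C$ and $Z(0,s')-Z(0,s)\ge t_2-t_1$. Then $s'-s\ge(t_2-t_1)/v$, which is at least a fixed multiple of $s$. This contradicts frequency, and (\ref{e:claim}) is proved.

By (\ref{e:claim}) and Lemma~\ref{l:basic}, $\kappa=j_0\le g$, so $\kappa\le V_\kappa\le g$. Lemma~\ref{l:lower} gives $\V_-\ge\min\{v,V_\kappa\}$, and it remains to show that $\V_+\le V_\kappa$. If the particle 0 has finitely many exits of level $\kappa$, then its level is eventually $\kappa$ and there is nothing to prove. Otherwise let $(0,t_0)$ be its last exit of level $\kappa$ before time $t$. By (\ref{e:exit}), $Y(0,t_0)\le V_\kappa t_0+o(t_0)$. The steps longer than $\kappa$ in $(t_0,t)$ occupy an initial subinterval, whose length is $o(t_0)$ by frequency. Therefore
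$$H_0(t)\le V_\kappa t_0+\kappa(t-t_0)+o(t)\le V_\kappa t+o(t).$$ \qed

We can now prove the main result.

\begin{theorem}\label{t:FD}
Let $a>0$, let $v\ge1$ be an integer, and let $x\in X$ have density $\rho>0$.
\begin{itemize}
\item[(a)] $\min\{v,g/w\}\le\V_-(x)\le\V_+(x)\le\min\{v,g\}$.
\item[(b)] The velocity $\V(x)$ exists if and only if $x$ is persistently jammed or $\V_-(x)=v$. Whenever it exists,
$$\V(x)=\min\Bigl\{v,\ \kappa+\frac{g-\kappa}{w}\Bigr\},\qquad\mbox{where }\kappa=\kappa(x)\le\min\{v,g\}.$$
\item[(c)] If $a\ge1$, or $\rho\le\gamma_1$, or $\rho>1/2$, then $\V(x)$ exists and equals $\min\{v,g/w\}$.
\item[(d)] Every value in (\ref{e:FD}) is the velocity of some configuration of density $\rho$, which can be chosen spatially periodic if $\rho$ is rational.
\item[(e)] The range in (c) cannot be enlarged. If $a<1$ and $\gamma_1<\rho\le1/2$, then (\ref{e:FD}) contains at least two values, and there is a configuration of density $\rho$ with $\V_-<\V_+$.
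\end{itemize}
\end{theorem}
\proof Part (a) is contained in Lemmas~\ref{l:basic} and~\ref{l:lower}. Its two bounds coincide if $w=1$ or $g\ge wv$. Together with Lemma~\ref{l:high} this proves (c).

(b) If $x$ is not persistently jammed, then for some $\eps>0$ a particle moves with velocity $v$ throughout arbitrarily late intervals $[t,(1+\eps)t]$. So $\V$ can exist only if it equals $v$. For $w=1$ the rest follows from (c), since all $V_k$ equal $g$. For $w\ge2$, Lemma~\ref{l:pers} reduces the proof to checking that $\V=v$ implies $V_\kappa\ge v$. If $\kappa=v$, this follows from $g\ge v$. If $\kappa<v$, some particle has level $\kappa$ infinitely often but not eventually always. It therefore has infinitely many exits of level $\kappa$, and (\ref{e:exit}) gives $v=\V\le V_\kappa$.

(d) First let $k=0$. By (c) we may assume that $g<wv$. Arrange particles with zero velocities in blocks of $M$ adjacent sites, and let the gap after the $q$-th block be $\lfloor gM(q+1)\rfloor-\lfloor gMq\rfloor$. Let $n$ be the leading particle of a block, and let $n'$ lie $q\ge1$ blocks behind it. Then $H_n(0)-H_{n'}(0)\le gMq+1$ and $n-n'\ge Mq$. So for large $M$ every such $n$ is a barrier. By Lemma~\ref{l:barrier}, $H_0(1+wn)=H_n(0)$ along an arithmetic progression of $n$, whence $\V=g/w$.

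For $0<k<v$ take a configuration on the lowest branch for the parameters $v-k$ and $g-k$, and add $k$ to all gaps and velocities. By (\ref{e:gal}) its velocity is $k+\min\{v-k,(g-k)/w\}=\min\{v,V_k\}$. For $k=v$ take the gaps $\lfloor g(i+1)\rfloor-\lfloor gi\rfloor\ge v$ and the velocities $v$. These constructions are periodic when $g$ is rational.

(e) Here $1\le g<wv$ and $w\ge2$, so $V_0<\min\{v,V_1\}$. Start with the gaps $\lfloor g(i+1)\rfloor-\lfloor gi\rfloor\ge1$ and the velocities 1. For all large $r$ and for $2^r-M\le i\le2^r$, replace $d_i$ and $u_i$ by zero. The density does not change, and for large $M$ the particles $2^r$ are barriers. Hence $\kappa=0$, and $g/w<v$ is a limit point of $H_0(t)/t$.

Since $Y$ is constant on trails of level 0, zero steps are made only at the coordinates $H_{2^r}(0)\sim g2^r$. By (a), any given particle leaves the $r$-th of them by time $O(2^r)$, and it needs a time of order $2^r$ to reach the next one. So no particle has level 0 on a frequent set of times. By Lemma~\ref{l:pers} the configuration is not persistently jammed, and by (b) its velocity does not exist. \qed

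\section{Random initial configurations}\label{s:random}

The example in Theorem~\ref{t:FD}(e) is spatially very inhomogeneous. We now show that stationarity alone excludes such behavior.

\begin{theorem}\label{t:erg}
Let $\mu$ be a translation invariant probability measure on $X$ that gives no mass to the empty configuration. Then for $\mu$-almost every $x$ the velocity $\V(x)$ exists and equals $\min\{v,V_{\kappa(x)}\}$. In particular, this holds for every nonempty spatially periodic configuration.
\end{theorem}
\proof By Theorem~\ref{t:FD} it is enough to prove existence, and we may assume that $w\ge2$. By the ergodic decomposition we may also assume that $\mu$ is ergodic. Then almost surely $H_n(0)=gn+o(|n|)$ as $n\to\pm\infty$.

Let $A_\tau$ be the set of origins of the exits occurring at times at least $\tau$, and let $A_\infty:=\bigcap_\tau A_\tau$. These sets of particles are defined in a translation covariant way. By Birkhoff's theorem they almost surely have nonrandom densities $q_\tau\downarrow q_\infty$ among the particles, the same to the right and to the left. If $q_\infty=0$, then $A_\infty$ is almost surely empty.

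Suppose that $q_\infty>0$. By Lemma~\ref{l:exit}, every positive $n\in A_\infty$ produces an exit of the particle 0 at time $wn+O(1)$. These times are frequent, so $x$ is persistently jammed and $\V(x)$ exists.

Assume from now on that $q_\tau\to0$ and $A_\infty=\emptyset$. We shall prove that $\V(x)=\min\{v,g\}$. Put
$$j:=\min_{\theta>0}\ \liminf_{t\to\infty}\ \min_{|i|\le\theta t}m_i(t).$$
Lemma~\ref{l:lower} gives $\V_-\ge\lambda_j$. So by Theorem~\ref{t:FD}(a) we only need to exclude the case $V_j<\min\{v,g\}$. In this case
$$j<V_j=\lambda_j<v,\qquad \beta:=\lambda_{j+1}-V_j>0 .$$
The idea is that a long-lived jam of level $j$ can die only because of another such jam behind it, and there are too few jams for this to go on indefinitely.

{\em Step 1: preliminary estimates.} Let $D(i,t):=Y(i,t)-gi-V_jt$. For all points,
\begin{equation}\label{e:D1}
 D(i,t)\ge-o(|i|+t).
\end{equation}
Indeed, for fixed $\delta>0$ and large $|i|+t$, the points of the trail at times at least $\delta(|i|+t)$ have levels at least $j$, and we argue as in Lemma~\ref{l:lower}. For exits $P$ of level $j$ with label $\ell$, and for each $\delta>0$,
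\begin{equation}\label{e:D2}
 |D(P)|\le\delta|\ell|+C_\delta ,
\end{equation}
where $C_\delta$ may depend on $x$. To see this, note that an ancestor $(i',s)$ of $P$ satisfies $w|i'|\le|\ell|+s+C$. So for each $\delta'>0$ it has level exactly $j$ as soon as $s$ exceeds $\delta'|\ell|$ by a suitable constant. Now (\ref{e:D2}) follows from (\ref{e:exit}).

Since $j<V_j$, the bound (\ref{e:D1}) shows that no particle stays at level $j$ forever. By the definition of $j$ there are therefore a number $\theta$ and exits $P_0=(i_0,N)$ of level $j$ with $|i_0|\le\theta N$ and $N$ arbitrarily large. Let $\ell_0$ be the label of $P_0$. Below, $o(\cdot)$ refers to $N\to\infty$.

{\em Step 2: choice of an extremal exit.} Let $K=K(a,v,g)$ be a constant to be specified at the end. For $\ell\le\ell_0$ let $\nu(\ell)$ be the number of integers in $[\ell,\ell_0]$ that are labels of exits at times at least $\tau$. Each such label is within $O(1)$ of $wn$ for some $n\in A_\tau$. Thus
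$$\nu(\ell)\le Cq_\tau(\ell_0-\ell)+o(N+|\ell|).$$
Fix $\tau$ so that $KCq_\tau\le\beta/4$. Let $\mathcal P$ be the set of exits of level $j$ with time $t\ge\tau$ and label $\ell\le\ell_0$. On $\mathcal P$ define
$$\Theta:=D+\frac\beta2(\ell_0-\ell)+\frac\beta2(N-t)^+-K\nu(\ell).$$
By (\ref{e:D2}),
$$\Theta(P_0)\le o(N),\qquad \Theta\ge\frac\beta4(\ell_0-\ell)+\frac\beta2(N-t)^+-o(N+|\ell|).$$
Hence for large $N$ all exits with $\Theta\le\Theta(P_0)$ satisfy $\ell_0-\ell\le N$ and $t\ge N/2$. They have finitely many origins, and $A_\infty=\emptyset$, so there are finitely many of them.

Among the minimizers of $\Theta$ choose one with the latest time, and denote it by $P=(i+1,t)$. Its label and the number $i$ are bounded in absolute value by a fixed multiple of $t$. So for large $N$ all levels are at least $j$ in the region
$$\{(i',t'):\ i\le i'\le i+t,\ t'\ge t/2\},$$
which contains all the points considered below.

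If $d_i(t+1)=j$, then by Lemma~\ref{l:inherit} the point $(i,t+w)$ is an exit of level $j$ with the same label and the same value of $D$ as $P$. It would be a later minimizer. Thus $d_i(t+1)>j$, and the point $Q:=(i,t)$ satisfies
\begin{equation}\label{e:Q}
 Z_j(Q)<Z_j(P),\qquad D(Q)\le D(P)+g\le o(t).
\end{equation}

{\em Step 3: an exit with smaller $\Theta$.} Follow the trail of $Q$ for $L:=\lfloor t/(2w)\rfloor$ moves. If all levels on this piece exceeded $j$, then Lemma~\ref{l:trail} and (\ref{e:D1}) would give $D(Q)\ge\beta L-o(t)$, contrary to (\ref{e:Q}). Let $Q'=(i',t')$ be the first point of level $j$ on it, and let $P'=(i',t'')$ be the first exit of the particle $i'$ with $t''\ge t'$. Between $Q'$ and $P'$ the level is $j$, so $Z_j$ is constant there and $D$ decreases. By Lemma~\ref{l:trail} and (\ref{e:Q}),
\begin{equation}\label{e:Pprime}
 Z_j(P')<Z_j(P),\qquad D(P')\le D(P)-\beta(t-t')+C .
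\end{equation}

We check that $\ell(P')<\ell(P)$. If $i'=i$, then $t''<t+w$ by Lemma~\ref{l:inherit}, as required. If $i'>i$, the trail of $P$ passes through $(i',t-w(i'-i-1))$, which has the same label and the same value of $Z_j$ as $P$. Since $Z_j$ is nondecreasing in time, (\ref{e:Pprime}) forces $t''<t-w(i'-i-1)$.

It follows that $P'\in\mathcal P$ for large $N$, and that $\nu(\ell(P'))\ge\nu(\ell(P))+1$. Moreover,
$$\ell(P)-\ell(P')\le t-t'+w,\qquad (N-t'')^+\le(N-t)^++t-t' .$$
Together with (\ref{e:Pprime}) these inequalities give $\Theta(P')\le\Theta(P)+C-K$, where $C$ depends only on $a,v,g$. With $K:=C+1$ this contradicts the choice of $P$. \qed

By Theorem~\ref{t:FD}(d) every branch carries translation invariant measures. The upper branches, however, require an ordered initial state, as the last result shows.

\begin{theorem}\label{t:iid}
Let the initial gaps be independent and identically distributed, have a finite mean $g$, and vanish with positive probability. Then almost surely, for every admissible choice of the initial velocities,
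$$\V(x)=\min\{v,g/w\}.$$
In particular, this holds if the sites are occupied independently with probability $\rho>0$.
\end{theorem}
\proof By Theorem~\ref{t:FD}(c) we may assume that $g<wv$. Particles on the left do not affect those on the right, so we may take the sequence of gaps to be two-sided. Choose an integer $M$ with $wvM\ge M_0$. Let $B_n$ be the event that $d_{n-M}(0)=\dots=d_n(0)=0$ and
$$\sum_{i=n'}^{n-M-1}\bigl(d_i(0)-wv\bigr)\le0\qquad\mbox{for all }n'<n-M .$$
A random walk with negative drift stays nonpositive with positive probability, so $B_n$ has positive probability. On $B_n$ the particle $n$ is a barrier, whatever the velocities are. By the ergodic theorem the set of such $n$ has positive density, and hence the ratio of its consecutive elements tends to 1. Along this set $H_0(1+wn)=H_n(0)=gn+o(n)$ by Lemma~\ref{l:barrier}. Since $H_0(t)$ is nondecreasing, $H_0(t)/t\to g/w$. \qed

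\section*{Concluding remarks}

For every acceleration and every maximal velocity, the limit velocity of the flow is determined by two numbers: the density and the level of the slowest jams that keep recurring. Hysteresis consists precisely in the freedom to choose this level, and for $a<1$ it occurs exactly when $\gamma_1<\rho\le1/2$. Thus for $v>1$ the hysteresis region extends beyond the density $(1+v)^{-1}$ at which free motion ceases to be possible.

Some questions remain. When the velocity does not exist we have only the bounds of Theorem~\ref{t:FD}(a), and we do not describe all possible pairs $(\V_-,\V_+)$. For configurations without a density we prove only the lower bound of Lemma~\ref{l:lower}. Finally, the randomness in Section~\ref{s:random} is confined to the initial configuration, so we do not address the question raised in \cite{Bl05} of whether small random perturbations of the dynamics destroy the upper branches.

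\end{document}
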